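\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\numberwithin{equation}{section}

\begin{document}

\title[Irreducibility of moduli spaces of sheaves]
{A short proof of the irreducibility of moduli spaces of sheaves
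on abelian and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a complex projective surface which is abelian or K3.
The Mukai pairing
\begin{equation}
\langle x,y\rangle:=\int_X(x_1y_1-x_0y_2-x_2y_0),
\qquad x_i,y_i\in H^{2i}(X,\mathbb Z),
\end{equation}
makes $H^{ev}(X,\mathbb Z)$ an even lattice.
A Mukai vector is an element of this lattice whose component of degree $2$
lies in $\NS(X)$, such as the class $v(E):=\ch(E)\sqrt{\td_X}$ of a coherent
sheaf $E$.
Given an ample divisor $H$, we write $\cM_H(v)^{ss}$ for the stack of Gieseker
semi-stable sheaves with Mukai vector $v$, and $\cM_H(v)^{s}$ for the open
substack of stable ones.
The corresponding moduli schemes are $\overline M_H(v)$ and $M_H(v)$.
Following \cite{Y3}, we call $H$ general with respect to $v$ when it has this
property:
\begin{itemize}
\item[$(\natural)$]
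whenever $E$ is $\mu$-semi-stable with $v(E)=v$ and $0\ne F\subset E$ has the
same slope as $E$, the classes $c_1(F)/\rk F$ and $c_1(E)/\rk E$ agree.
\end{itemize}

In this note we give a short proof of the following result of Yoshioka.
It is the first theorem of \cite{Y3}, in the stronger form for stacks which is
proved in the body of that paper.

\begin{thm}\label{thm:main}
Assume that $\rk v>0$, $\langle v^2\rangle>0$, and that $H$ is general with
respect to $v$.
Then the stack $\cM_H(v)^{ss}$ is normal and irreducible, and
$\overline M_H(v)$ is a normal variety of dimension $\langle v^2\rangle+2$.
\end{thm}

Normality follows from a dimension count, and the difficulty lies in
irreducibility.
For primitive $v$ the theorem was known from \cite{Y1}, \cite{Y2}.
For arbitrary $v$, Yoshioka used deformations of $X$ and Fourier-Mukai
transforms to pass to $1$-dimensional sheaves on an elliptic surface, and then
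showed that the sheaves with integral support are dense.

The simplest proof known to us, and the closest to ours, is due to Kaledin, Lehn
and Sorger \cite[Thm.~4.1, 4.4]{KLS}.
By normality and an induction on the divisibility of $v$, they reduce to a
projective component $Y$ consisting of stable sheaves.
Then they follow an idea of Mukai \cite{Mu2} and compare the relative
$\Ext$ complexes of a sheaf in $Y$ and of a sheaf outside $Y$.
To tell these complexes apart, they pass to a cover of $Y$ which has a
universal family, prove that the degeneracy scheme of the first complex is
reduced, blow it up, and compute a top Chern class.
A computation of the same kind gives Markman's formula for the diagonal
\cite{Ma}.

We keep Mukai's comparison, and remove both the computation and the reduction.
First, adding one line bundle to the $\Ext$ complex kills $\Ext^2$.
After this it is enough to know that a section of a vector bundle with finitely
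many zeros, and at least one, forces the top Chern number to be positive
(Lemma \ref{lem:key}).
No blow-up is made, and the scheme structure of the degeneracy locus plays no
role.
Second, the comparison works for a complete family of semi-stable sheaves, and
pairs provide such a family over every component of $M_H(v)$
(Lemma \ref{lem:family}).
Thus $Y$ need not be projective.
In section \ref{sect:irred} we obtain the following statement, which has no
hypothesis on $H$ or on $\langle v^2\rangle$.

\begin{thm}\label{thm:stable}
For every ample divisor $H$ and every Mukai vector $v$ with $\rk v>0$,
the scheme $M_H(v)$ is empty or irreducible.
\end{thm}

For non-general $H$, the method of \cite{KLS} was adapted by Zowislok \cite{Z}
under an additional existence hypothesis.

In section \ref{sect:normal} we prove normality and deduce Theorem
\ref{thm:main}.
The dimension count there is Yoshioka's (\cite[Lem.~1.7]{Y1}, \cite{Y3}), and
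we give it in full.
The results which we quote are stated in section \ref{sect:pre}.
Two of them hold on every smooth projective surface: the Mukai--Artamkin
theorem on obstructions, and the existence of moduli of pairs.
The third is the earlier theorem \cite{Y2} that stable sheaves exist for
primitive $v$, which \cite{Y3} and \cite{KLS} also quote.
We do not reprove it.
It enters only in the last paragraph of the proof, to see that the moduli space
is not empty.
Irreducibility for primitive $v$ is not assumed, and no result of \cite{Y3} or
\cite{KLS} is used.

\section{Preliminaries}\label{sect:pre}

{\it Notation.}

Varieties are irreducible and reduced, and $v$ is always a Mukai vector of
positive rank.
We set $P_E(k):=\chi(E(kH))$.
For a sheaf $\cE$ on $T\times X$ and $t\in T$, we set
$\cE_t:=\cE_{|\{t\}\times X}$, and we denote the projections by $p_T$ and
$p_X$.
If $a$ is a homomorphism of vector bundles on $T$, then $a(t)$ is the induced
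map of the fibers at $t$.
Serre duality and the Riemann-Roch theorem read
\begin{equation}\label{eq:RR}
\Ext^2(E,F)\cong\Hom(F,E)^{\vee},\qquad
\chi(E,F)=-\langle v(E),v(F)\rangle .
\end{equation}

\subsection{Moduli of sheaves}\label{subsect:sheaves}

We have $\cM_H(v)^{ss}=[R/GL(N)]$ for an open subscheme $R$ of a quot scheme.
The morphism $R\to\overline M_H(v)$ is a good quotient, and it is a principal
$PGL(N)$-bundle over $M_H(v)$ \cite[sect.~4.3]{HL}.

By Mukai \cite{Mu1} and Artamkin \cite{A}, the obstructions to deforming a
coherent sheaf $E$ lie in the kernel of the trace
$\Ext^2(E,E)\to H^2(X,\cO_X)$ (see also \cite[sect.~2.A, 4.5]{HL}).
Let $E\in\cM_H(v)^{ss}$ and $h:=\dim\Hom(E,E)$.
The trace is onto, so by \eqref{eq:RR} its kernel has dimension $h-1$, while
$\dim\Ext^1(E,E)=\langle v^2\rangle+2h$.
The orbit of $E$ in $R$ has dimension $N^2-h$.
Hence the completed local ring of $R$ at a point of this orbit is defined by
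$h-1$ equations in $N^2+\langle v^2\rangle+h$ variables.
This gives the following well-known facts.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item
$\cM_H(v)^{ss}$ is smooth of dimension $\langle v^2\rangle+1$ at every simple
sheaf. In particular $M_H(v)$ is smooth of pure dimension
$\langle v^2\rangle+2$.
\item
If $\dim\cM_H(v)^{ss}\le\langle v^2\rangle+1$, then $\cM_H(v)^{ss}$ is a local
complete intersection of pure dimension $\langle v^2\rangle+1$.
\end{enumerate}
\end{lem}

\subsection{Moduli of pairs}

We fix a polynomial $P$ of degree $2$, an integer $l$ and a rational number
$\delta>0$.

\begin{defn}
A pair $(E,\alpha)$ consists of a torsion free sheaf $E$ with $P_E=P$ and a
non-zero homomorphism $\alpha:\cO_X(-lH)\to E$.
For $F\subset E$, put $\epsilon(F)=1$ if $\im\alpha\subset F$, and
$\epsilon(F)=0$ otherwise.
The pair is $\delta$-semi-stable if every $0\ne F\subsetneq E$ satisfies
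\begin{equation}\label{eq:pair}
\frac{P_F(k)+\epsilon(F)\delta}{\rk F}\le\frac{P_E(k)+\delta}{\rk E},
\qquad k\gg0.
\end{equation}
It is $\delta$-stable if all these inequalities are strict.
\end{defn}

The next theorem is proved by geometric invariant theory on any smooth
projective variety. The construction goes back to Le Potier \cite{LP}.

\begin{thm}[{\cite[Thm.~3.8]{W}, \cite[Thm.~1.1]{L}}]\label{thm:pairs}
The $\delta$-semi-stable pairs have a projective coarse moduli scheme.
The $\delta$-stable pairs form an open subscheme of it, which is a fine moduli
space.
\end{thm}

\subsection{Existence for primitive vectors}

A Mukai vector $v$ determines a locally finite set of walls in the ample cone.
For sheaves with Mukai vector $v$, $\mu$-semi-stability does not change while
the polarization moves in an open chamber \cite[sect.~4.C]{HL}.

\begin{thm}[{\cite[Thm.~0.1, 8.1]{Y2}}]\label{thm:exist}
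If $v$ is primitive, $\langle v^2\rangle>0$ and $H'$ lies in an open chamber,
then $M_{H'}(v)\ne\emptyset$.
\end{thm}

\section{Irreducibility of $M_H(v)$}\label{sect:irred}

In this section $H$ is any ample divisor.
The proof of Theorem \ref{thm:stable} rests on two lemmas.

\subsection{Complete families}

The use of pairs with a small parameter to deal with properly semi-stable
sheaves is familiar from enumerative geometry (cf.\ \cite{Mo}, \cite{JS}).

\begin{lem}\label{lem:family}
Let $Y$ be a connected component of $M_H(v)$.
There are a smooth projective variety $T$ with $\dim T=\dim Y$ and a flat
family $\cE$ on $T\times X$ of semi-stable sheaves with Mukai vector $v$
such that
\begin{enumerate}
\item
every stable member $\cE_t$ belongs to $Y$;
\item
for some $E\in Y$, the set $\{t\in T\mid\cE_t\cong E\}$ is finite and not
empty.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the Hilbert polynomial given by $v$, and put $r:=\rk v$ and
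$\delta:=1/(2r)$.
We choose $l$ so that $H^0(X,E(lH))\ne0$ for all $E\in M_H(v)$.
The inequality \eqref{eq:pair} can be written as
\begin{equation}
rP_F(k)-(\rk F)P_E(k)\le\frac{\rk F-\epsilon(F)r}{2r},\qquad k\gg0.
\end{equation}
The left side is an integer, and the right side lies in $[-1/2,1/2]$.
Hence the sheaf underlying a $\delta$-semi-stable pair is semi-stable, and
every pair whose sheaf is stable is $\delta$-stable.
Equality for $k\gg0$ would make both sides vanish.
Then $\rk F=r$ and $P_F=P_E$, which is impossible for $F\ne E$.
So every $\delta$-semi-stable pair is $\delta$-stable.
By Theorem \ref{thm:pairs}, these pairs form a projective scheme $\Sigma$ with
a universal family.

The pairs whose sheaf belongs to $Y$ form an open subscheme $U\subset\Sigma$,
and $U\to Y$ is surjective by the choice of $l$.
Since $Y$ is smooth and connected, it is a variety.
We take a closed point of the generic fiber of $U\to Y$, and let $T$ be a
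projective resolution of its closure in $\Sigma$.
Then $\dim T=\dim Y$.
Let $\cE$ be the pull-back of the universal sheaf.
Its members have Mukai vector $v$, because $T$ is connected.
The open set $T^s\subset T$ where $\cE_t$ is stable is irreducible, and the
classifying morphism $T^s\to M_H(v)$ sends its generic point to that of $Y$.
Thus we have a dominant morphism $T^s\to Y$ of varieties of equal dimension,
which gives (1) and (2).
\end{proof}

\subsection{A lemma on complexes}

Chern characters are taken in rational cohomology.

\begin{lem}\label{lem:key}
Let $T$ be a smooth projective variety of dimension $n$, let $Z\subset T$ be a
non-empty finite set, and let
\begin{equation}
A\overset{a}{\longrightarrow}B\overset{b}{\longrightarrow}C
\end{equation}
be a complex of vector bundles on $T$.
Assume that $\ker a(t)$ and $\coker b(t)$ are $1$-dimensional for $t\in Z$ and
vanish for $t\notin Z$.
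Then no vector bundle $W$ of rank $n-2$ satisfies
$\ch W=\ch B-\ch A-\ch C$.
\end{lem}

\begin{proof}
Suppose that $W$ is such a bundle.
Let $L$ be a line bundle which is so negative that the sections of
$C\otimes L^{\vee}$ take arbitrary values on the finite set $Z$.
We choose $s:L\to C$ with $\im s(t)\not\subset\im b(t)$ for all $t\in Z$.
Then $(b,s):B\oplus L\to C$ is surjective.
Its kernel $B'$ is a subbundle of $B\oplus L$, and
\begin{equation}\label{eq:ch}
\ch B'=\ch(A\oplus W\oplus L).
\end{equation}
The map $(a,0)$ factors through $a':A\to B'$, and $\ker a'(t)=\ker a(t)$ for
all $t$.

Let $\pi:\mathbb P\to T$ be the bundle of lines in $A$, with tautological
subbundle $\cO(-1)\subset\pi^*A$.
We consider the two bundles
\begin{equation}
V_1:=\pi^*B'\otimes\cO(1),\qquad
V_2:=\pi^*(A\oplus W\oplus L)\otimes\cO(1).
\end{equation}
By \eqref{eq:ch}, both have rank $\rk A+n-1=\dim\mathbb P$, and they have the
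same top Chern number.
The composite $\cO(-1)\to\pi^*A\to\pi^*B'$ is a section of $V_1$ which vanishes
exactly at the points $(t,\ker a(t))$, $t\in Z$.
Its zero scheme is finite and not empty.
The top Chern number of $V_1$ is the length of this scheme
\cite[Prop.~14.1]{F}, so it is positive.
But the inclusion $\cO(-1)\subset\pi^*A$ is a nowhere vanishing section of
$V_2$, so the top Chern number of $V_2$ is $0$.
This is a contradiction.
\end{proof}

\begin{rem}
The passage to $\mathbb P$ is the usual proof of the simplest case of Porteous'
formula.
When $\Ext^2$ vanishes, the $\Ext$ complex has two terms, and this formula was
applied to it by Ellingsrud and Str{\o}mme \cite{ES}.
The line bundle $L$ puts us in that situation.
It raises the rank from $n-2$ to $n-1$, which is still less than $n$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:stable}}

Since $M_H(v)$ is smooth, it is enough to show that it is connected.
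Suppose that $Y$ is a connected component and that $F\in M_H(v)\setminus Y$.
We take $T$, $\cE$ and $E$ as in Lemma \ref{lem:family}, and set
$n:=\dim T=\langle v^2\rangle+2$.

For $G\in M_H(v)$, we consider the perfect complex
\begin{equation}
K_G:=\mathbf Rp_{T*}\mathbf R\mathcal Hom(p_X^*G,\cE)
\end{equation}
on $T$.
Its derived fiber at $t$ is $\mathbf R\Hom(G,\cE_t)$, which has cohomology only
in degrees $0,1,2$.
Truncating a locally free resolution, we represent $K_G$ by a complex of vector
bundles $A\overset{a}{\to}B\overset{b}{\to}C$ in these degrees.
By \eqref{eq:RR},
\begin{equation}
\ker a(t)\cong\Hom(G,\cE_t),\qquad\coker b(t)\cong\Hom(\cE_t,G)^{\vee}.
\end{equation}
The sheaf $G$ is stable, and $\cE_t$ is semi-stable with the same Hilbert
polynomial.
So a non-zero map $G\to\cE_t$ is injective, a non-zero map $\cE_t\to G$ is
surjective, and either one is an isomorphism.
Therefore both spaces are $1$-dimensional if $\cE_t\cong G$, and both vanish
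otherwise.

For $G=F$, they vanish for all $t$ by Lemma \ref{lem:family} (1).
Hence $K_F\cong W[-1]$ for a vector bundle $W$ of rank
$-\chi(F,\cE_t)=\langle v^2\rangle=n-2$.
For $G=E$, the complex $A\to B\to C$ satisfies the hypothesis of Lemma
\ref{lem:key}, by Lemma \ref{lem:family} (2).
Since $\ch E=\ch F$, the Grothendieck-Riemann-Roch theorem gives
$\ch K_E=\ch K_F$, that is,
\begin{equation}
\ch A-\ch B+\ch C=-\ch W.
\end{equation}
This contradicts Lemma \ref{lem:key}.
\qed

\section{Normality and irreducibility of $\overline M_H(v)$}
\label{sect:normal}

From here on, $v$ and $H$ satisfy the assumptions of Theorem \ref{thm:main}.
We write $v=mv_p$ with $v_p$ primitive and $m\ge1$.
Then $d:=\langle v_p^2\rangle$ is a positive even integer, and
$\langle v^2\rangle=m^2d$.

\subsection{Estimate of properly semi-stable sheaves}

All dimensions below are dimensions of stacks.
For example, a single stable sheaf has dimension $-1$.

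\begin{lem}\label{lem:dim}
In $\cM_H(v)^{ss}$, the locus of properly semi-stable sheaves has dimension at
most $\langle v^2\rangle$, and the locus of non-simple sheaves has dimension at
most $\langle v^2\rangle-2$.
In particular $\dim\cM_H(v)^{ss}\le\langle v^2\rangle+1$.
\end{lem}

\begin{proof}
The last assertion follows from the first and Lemma \ref{lem:local} (1).
We argue by induction on $m$.
A properly semi-stable sheaf $E$, and in particular a non-simple one, is an
extension
\begin{equation}\label{eq:ext}
0\to S\to E\to Q\to0,
\end{equation}
where $S$ is stable, $Q\ne0$ is semi-stable, and both have the reduced Hilbert
polynomial of $E$.
By $(\natural)$, $v(S)$ is proportional to $v$.
Hence $v(S)=iv_p$ and $v(Q)=jv_p$ with $i,j\ge1$ and $i+j=m$.
For $m=1$ there is thus nothing to prove.

We fix $(i,j)$ for which such an extension exists.
If $Q'$ is $\mu$-semi-stable with $v(Q')=jv_p$, then $(\natural)$ applies to
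$S\oplus Q'$.
So $H$ is general with respect to $jv_p$, and
$\dim\cM_H(jv_p)^{ss}\le j^2d+1$ by induction.

Let $\cF$ be the stack of the sequences \eqref{eq:ext} of type $(i,j)$.
It is open in a relative quot scheme over $\cM_H(v)^{ss}$.
Thus $\cF\to\cM_H(v)^{ss}$ is representable and does not increase dimensions.
The fiber of
\begin{equation}
\cF\to\cM_H(iv_p)^s\times\cM_H(jv_p)^{ss}
\end{equation}
over $(S,Q)$ is $[\Ext^1(Q,S)/\Hom(Q,S)]$.
By \eqref{eq:RR}, it has dimension $ijd+\dim\Hom(S,Q)$.
We divide $\cF$ into two parts.

(I) The part where $\Hom(S,Q)\ne0$.
Here $S$ is a Jordan-H\"older factor of $Q$.
There are at most $j$ factors, since their Mukai vectors are multiples of
$v_p$.
So $\dim\Hom(S,Q)\le j$, and for a given $Q$ the possible $S$ form a stack of
dimension $-1$.
Since $m,d\ge2$, this part has dimension at most
\begin{equation}
(j^2d+1)-1+(ijd+j)=j(md+1)\le(m-1)(md+1)\le m^2d-3.
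\end{equation}

(II) The part where $\Hom(S,Q)=0$.
Its dimension is at most
\begin{equation}
(i^2d+1)+(j^2d+1)+ijd=m^2d+2-ijd\le m^2d.
\end{equation}

This proves the first assertion.
As $d$ is even, it also proves the second, unless $i=j=1$ and $d=2$.
In that case $\langle v^2\rangle=8$, and in (II) the sheaves $S$ and $Q$ are
stable and not isomorphic.
The direct sums $S\oplus Q$ form a locus of dimension at most $3+3=6$.
It remains to see that $E$ is simple if \eqref{eq:ext} does not split.
An endomorphism of $E$ preserves $S$, so after subtracting a scalar it is
induced by a map $\phi:Q\to E$.
The composite $Q\to E\to Q$ is a scalar, which is $0$ because \eqref{eq:ext}
does not split.
Hence $\phi\in\Hom(Q,S)=0$.
\end{proof}

\begin{prop}\label{prop:normal}
The stack $\cM_H(v)^{ss}$ is normal, and $\cM_H(v)^s$ is dense in it.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:local} and \ref{lem:dim}, $\cM_H(v)^{ss}$ is a local
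complete intersection of pure dimension $\langle v^2\rangle+1$, and it is
smooth outside a closed substack of codimension at least $3$.
So it is normal by Serre's criterion.
The properly semi-stable locus has smaller dimension, and therefore contains no
irreducible component.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first assume that $\cM_H(v)^{ss}=[R/GL(N)]$ is not empty.
By Proposition \ref{prop:normal}, $R$ is normal and its stable locus is dense.
This locus is a principal $PGL(N)$-bundle over $M_H(v)$, so it is irreducible
by Theorem \ref{thm:stable}.
Thus $R$ is a normal variety, and $\cM_H(v)^{ss}$ is normal and irreducible.
A good quotient of a normal variety is a normal variety.
Hence so is $\overline M_H(v)$, and its dimension is
$\dim M_H(v)=\langle v^2\rangle+2$.

It remains to find one semi-stable sheaf.
We take an open chamber for $v_p$ whose closure contains $H$, and an ample
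divisor $H'$ in it.
Theorem \ref{thm:exist} gives a sheaf $E_p\in M_{H'}(v_p)$.
Then $E:=E_p^{\oplus m}$ has Mukai vector $v$ and is semi-stable with respect
to $H'$.
It is $\mu$-semi-stable for all polarizations in the chamber, and hence for $H$
by continuity.
Let $0\ne F\subset E$ have the same $H$-slope as $E$.
By $(\natural)$, $c_1(F)/\rk F=c_1(E)/\rk E$, so the $H'$-slopes are equal too.
The $H'$-semi-stability of $E$ now gives $\chi(F)/\rk F\le\chi(E)/\rk E$.
Therefore $E$ is semi-stable with respect to $H$.
\qed

\end{document}
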